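# The deformation theory of $\mathcal O$-operators from the Leibniz rule

Claude

*Autonomous unpublished manuscript*

**Abstract.** Tang, Bai, Guo and Sheng showed that $\mathcal O$-operators $V\to\mathfrak g$ are the Maurer–Cartan elements of a graded Lie algebra, and that the resulting cohomology is a Chevalley–Eilenberg cohomology which controls their deformations. We give a short, self-contained proof. Up to a sign, their bracket is the commutator formula for vector fields, with alternating forms on $V$ as coefficients. Its Jacobi identity then reduces, by the Leibniz rule, to that of $\mathfrak g$. No Nijenhuis–Richardson bracket, derived bracket or operad is used.

## 1. The theorem

Let $\mathfrak g$ be a Lie algebra over a field $\mathbf K$ of characteristic $0$, and let $\rho:\mathfrak g\to\mathfrak{gl}(V)$ be a representation. Write $xu=\rho(x)u$, $C^k=\operatorname{Hom}(\wedge^kV,\mathfrak g)$ and $C=\bigoplus_{k\ge0}C^k$. For any $S\in C^1$ put

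$$[u,v]_S=(Su)v-(Sv)u,\qquad \varrho_S(u)y=[Su,y]+S(yu),$$

$$F(S)(u,v)=[Su,Sv]-S[u,v]_S .$$

An *$\mathcal O$-operator* [Ku] is a map $T\in C^1$ with $F(T)=0$. For $f\in C^k$ put

$$
\begin{aligned}
\delta_Sf(u_0,\dots,u_k)={}&\sum_i(-1)^i\varrho_S(u_i)f(\dots,\widehat{u_i},\dots)\\
&+\sum_{i<j}(-1)^{i+j}f([u_i,u_j]_S,\dots,\widehat{u_i},\dots,\widehat{u_j},\dots).
\end{aligned}\tag{1}
$$

For $P\in C^p$ and $Q\in C^q$, the bracket of [TBGS] is

$$[\![P,Q]\!]=P\triangleleft Q-(-1)^{pq}\,Q\triangleleft P+(-1)^{pq}[P\wedge Q],\tag{2}$$

where the values of $P\triangleleft Q$ and $[P\wedge Q]$ at $(u_1,\dots,u_{p+q})$ are, respectively,

$$\sum_{\sigma\in \mathrm{Sh}(q,1,p-1)}\operatorname{sgn}(\sigma)\,P\big(Q(u_{\sigma(1)},\dots,u_{\sigma(q)})u_{\sigma(q+1)},\,u_{\sigma(q+2)},\dots,u_{\sigma(p+q)}\big),$$

$$\sum_{\sigma\in \mathrm{Sh}(p,q)}\operatorname{sgn}(\sigma)\,\big[P(u_{\sigma(1)},\dots,u_{\sigma(p)}),\,Q(u_{\sigma(p+1)},\dots,u_{\sigma(p+q)})\big].$$

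Here $\mathrm{Sh}$ denotes the permutations that increase on consecutive blocks of the given sizes, and $P\triangleleft Q=0$ if $p=0$.

We use the deformation terminology of [TBGS]. Fix an $\mathcal O$-operator $T$ and write $\delta=\delta_T$. Since $\mathbf K$ is infinite, a polynomial identity holds for all $t\in\mathbf K$ exactly when it holds for an indeterminate $t$.

* A *formal deformation* is a series $T_t=T+t\tau_1+t^2\tau_2+\cdots\in C^1[[t]]$ with $F(T_t)=0$. It is *linear* if $T_t=T+t\tau_1$. Linear deformations are called "one-parameter infinitesimal deformations" in [TBGS].
* A *deformation of order $n$* is a polynomial $T_t=T+\dots+t^n\tau_n$ with $F(T_t)\equiv0 \bmod t^{n+1}$. Its *obstruction* $\mathrm{Ob}\in C^2$ is the coefficient of $t^{n+1}$ in $F(T_t)$. It is *extendable* if some $T_t+t^{n+1}\tau$ is a deformation of order $n+1$.
* A *morphism* from $S'$ to $S$ is a pair of linear endomorphisms $\phi$ of $\mathfrak g$ and $\psi$ of $V$ such that
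$$\phi[y,z]=[\phi y,\phi z],\qquad \psi(yu)=(\phi y)(\psi u),\qquad \phi S'=S\psi.\tag{3}$$
* An *equivalence* of formal deformations is a morphism over $\mathbf K[[t]]$ that is congruent to $(1+t\operatorname{ad}_x,\,1+t\rho(x))$ modulo $t^2$, for some $x\in\mathfrak g$. An equivalence of linear deformations must equal such a pair. A deformation is *trivial* if there is an equivalence from it to $T$.
* An element $x\in\mathfrak g$ is a *Nijenhuis element* if, for all $y,z\in\mathfrak g$,
$$\big[[x,y],[x,z]\big]=0,\qquad \rho([x,y])\rho(x)=0,\qquad \operatorname{ad}_x\circ\,\delta x=0 .$$

**Theorem** (Tang–Bai–Guo–Sheng).

**(a)** $(C,[\![\,,]\!])$ is a graded Lie algebra. Its Maurer–Cartan elements, that is, the $S\in C^1$ with $[\![S,S]\!]=0$, are exactly the $\mathcal O$-operators.

For every $\mathcal O$-operator $T$ the following hold.

**(b)** With $d_T=[\![T,\cdot\,]\!]$, $C$ is a differential graded Lie algebra. A map $T+\tau$ is an $\mathcal O$-operator if and only if $d_T\tau+\frac12[\![\tau,\tau]\!]=0$.

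**(c)** $(V,[\,,]_T)$ is a Lie algebra, and $\varrho_T$ is a representation of it on $\mathfrak g$. The Chevalley–Eilenberg differential $\delta$ equals $(-1)^kd_T$ on $C^k$. Write $H^k$ for its cohomology.

**(d)** $T+t\tau$ is a linear deformation if and only if $\delta\tau=0$ and $\tau$ is an $\mathcal O$-operator. For a linear or formal deformation, $\tau_1$ is a cocycle whose class in $H^1$ is invariant under equivalence.

**(e)** The trivial linear deformations are exactly the families $T+t\,\delta x$ with $x$ a Nijenhuis element.

**(f)** The obstruction of a deformation of order $n$ is a cocycle. The deformation is extendable if and only if $[\mathrm{Ob}]=0$ in $H^2$. If $H^2=0$, every $1$-cocycle is the coefficient $\tau_1$ of a formal deformation.

**(g)** If $H^1=0$, every formal deformation is trivial.

Parts (a)–(c) are the core of [TBGS]: Proposition 2.3, Theorem 2.4, Lemma 3.1 and Proposition 3.3 of the arXiv version. Parts (d)–(g) are the deformation theorems of its Sections 4 and 5.

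That paper takes $\mathbf K$ algebraically closed and all spaces finite-dimensional. For (g) it assumes that every $1$-cocycle is $\delta x$ for a Nijenhuis element $x$, which implies $H^1=0$. We need none of these additional assumptions.

## 2. Earlier proofs and what is new

The main point is the graded Jacobi identity for (2). I know of three earlier routes to it.

1. **Derived brackets** [TBGS]. One starts from the Nijenhuis–Richardson graded Lie algebra [NR] of all alternating maps on $\mathfrak g\oplus V$. One encodes the bracket of $\mathfrak g$ and $\rho$ as a square-zero element, applies the derived bracket theorem [KS, Vo] to the abelian subalgebra $C$, and evaluates an iterated Nijenhuis–Richardson bracket to obtain (2). This is the standard route, also used in the generalizations [LST, JST]. It is brief in print because the two general theorems are quoted and the evaluation is omitted.
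2. **A semidirect product of graded Lie algebras.** Baishya and Das [BD], working with Hom-Lie algebras, construct a cup-product graded Lie algebra and an action of the Nijenhuis–Richardson algebra on it. They obtain the bracket from the semidirect product.
3. **Operads.** For Rota–Baxter operators, Chen, Wang and Zhou [CWZ] obtain the controlling algebra from a minimal model of the operad of Rota–Baxter Lie algebras, as part of a much broader theory.

Each route first constructs a larger graded Lie or $L_\infty$-algebra, whose own Jacobi identities must be established.

**What is new** is a proof that needs no such auxiliary algebra. It rests on the identification of (2) with the three-term formula (4) below, which I have not found in the literature on $\mathcal O$-operators. Its only input is that alternating forms make a graded commutative algebra on which $\mathfrak g$ acts by derivations. The shuffle sums in (2) are read once and are never substituted into one another. The same formula gives short proofs of the comparisons with pre-Lie algebras and $r$-matrices in [TBGS] (Section 5).

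The tools are classical. Formula (4) is the bracket of an action Lie algebroid, or crossed-product Lie–Rinehart algebra; graded crossed products appear in Huebschmann [Hu]. Checking the Jacobi identity on generators is a standard device for Lie algebroids. The graph argument in Step 4 is well known (see [JSZ], and [Ri] for the quotient module of a subalgebra). Section 4 uses the usual Bianchi-identity and conjugation arguments of deformation theory, in the spirit of [NR]. I claim no novelty for these tools, and everything needed from them is proved below.

## 3. Proof of (a)–(c)

Let $A=\bigoplus_k\operatorname{Hom}(\wedge^kV,\mathbf K)$ be the algebra of alternating forms, with the wedge product written as juxtaposition. The Lie algebra $\mathfrak g$ acts on $A$ by derivations of degree $0$ in the usual way:

$$x(a)(u_1,\dots,u_p)=-\sum_i a(u_1,\dots,xu_i,\dots,u_p).$$

In Steps 1–3 assume that $\mathfrak g$ is finite-dimensional, so that $C=A\otimes\mathfrak g$ as a left $A$-module. This assumption is removed after Step 3. Define

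$$\boxed{\ \{a\otimes x,\ b\otimes y\}=ab\otimes[x,y]+a\,x(b)\otimes y-y(a)\,b\otimes x.\ }\tag{4}$$

This bracket is graded skew-symmetric because $A$ is graded commutative. In Steps 1 and 2 let $P=a\otimes x$ and $Q=b\otimes y$ have degrees $p$ and $q$.

### Step 1. The two brackets agree up to sign

Moving the modified argument to the front gives

$$y(a)(u_1,\dots,u_p)=-\sum_{\sigma\in\mathrm{Sh}(1,p-1)}\operatorname{sgn}(\sigma)\,a(yu_{\sigma(1)},u_{\sigma(2)},\dots,u_{\sigma(p)}).$$

By the definition of the wedge product, the three sums in (2) are therefore

$$P\triangleleft Q=-b\,y(a)\otimes x,\qquad Q\triangleleft P=-a\,x(b)\otimes y,\qquad [P\wedge Q]=ab\otimes[x,y].$$

Since $b\,y(a)=(-1)^{pq}y(a)\,b$, we get

$$[\![P,Q]\!]=(-1)^{pq}\{P,Q\}.\tag{5}$$

This sign preserves graded skew-symmetry. It multiplies every double bracket of elements of degrees $p,q,r$ by the same factor $(-1)^{pq+qr+rp}$. So it suffices to prove the Jacobi identity for $\{\,,\}$.

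### Step 2. The Jacobi identity

For $c\in A$ put $\partial_Pc=a\,x(c)$, and extend linearly in $P$. We have two rules:

$$\{P,cQ\}=(\partial_Pc)\,Q+(-1)^{p|c|}\,c\,\{P,Q\},\tag{6}$$

$$\partial_{\{P,Q\}}=\partial_P\partial_Q-(-1)^{pq}\partial_Q\partial_P.\tag{7}$$

Rule (6) follows from (4) and $x(cb)=x(c)b+c\,x(b)$. For (7), subtract the second of the following equalities from the first and compare with (4):

$$
\begin{aligned}
\partial_P\partial_Qc&=a\,x(b)\,y(c)+ab\,x(y(c)),\\
(-1)^{pq}\partial_Q\partial_Pc&=y(a)\,b\,x(c)+ab\,y(x(c)).
\end{aligned}
$$

We must show that

$$J(P,Q,R)=\{P,\{Q,R\}\}-(-1)^{pq}\{Q,\{P,R\}\}-\{\{P,Q\},R\}$$

vanishes. Applying (6) twice gives

$$
\begin{aligned}
\{P,\{Q,cR\}\}={}&(\partial_P\partial_Qc)\,R+(-1)^{(p+q)|c|}c\,\{P,\{Q,R\}\}\\
&+(-1)^{q|c|}(\partial_Pc)\{Q,R\}+(-1)^{pq+p|c|}(\partial_Qc)\{P,R\}.
\end{aligned}
$$

The second line is unchanged if we exchange $P$ and $Q$ and multiply by $(-1)^{pq}$. It therefore cancels in $J(P,Q,cR)$. The multiples of $R$ cancel by (7). What remains is

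$$J(P,Q,cR)=(-1)^{(p+q)|c|}\,c\,J(P,Q,R).$$

By graded skew-symmetry, permuting the arguments of $J$ changes it only by a sign. So coefficients can be pulled out of all three arguments:

$$J(a\otimes x,\,b\otimes y,\,c\otimes z)=\pm\,abc\,J(x,y,z).$$

On $C^0=\mathfrak g$, the bracket (4) is the Lie bracket of $\mathfrak g$. Hence $J(x,y,z)=0$, and so $J=0$.

### Step 3. The differential

For every $S\in C^1$, whether or not it is an $\mathcal O$-operator, we claim that

$$\{S,f\}=\delta_Sf.\tag{8}$$

Both sides are bilinear in $(S,f)$, so take $S=\xi\otimes x$ and $f=b\otimes y$. Then

$$\{S,f\}=\big(\xi b\otimes[x,y]-y(\xi)\,b\otimes x\big)+\xi\,x(b)\otimes y.$$

For a $1$-form $\eta$ we have $(\eta c)(u_0,\dots,u_k)=\sum_i(-1)^i\eta(u_i)\,c(\dots,\widehat{u_i},\dots)$. Since

$$\xi(u)[x,y]-y(\xi)(u)\,x=[Su,y]+S(yu)=\varrho_S(u)y,$$

the terms in parentheses give the first sum in (1).

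Since $\xi(u)\,xv=(Su)v$, the form $\partial_Sb=\xi\,x(b)$ takes the value

$$-\sum_{i\ne j}(-1)^i\,b(\dots,\widehat{u_i},\dots,(Su_i)u_j,\dots),$$

where $(Su_i)u_j$ stands in the place of $u_j$. Moving it to the front costs $(-1)^{j-1}$ if $i<j$, and $(-1)^j$ if $i>j$. Pairing $(i,j)$ with $(j,i)$ gives the second sum in (1). This proves (8).

*Arbitrary dimension.* In general, $A\otimes\mathfrak g$ consists of the cochains with finite-dimensional image, and Steps 1–3 apply to these unchanged. Define $\{\,,\}$ on all of $C$ by (5). When evaluated at given vectors, skew-symmetry, the Jacobi identity and (8) each involve only finitely many values of the cochains. Compose the cochains with a projection of $\mathfrak g$ onto the span of those values. This puts them in $A\otimes\mathfrak g$ and changes none of the values, so the identities hold on all of $C$.

### Step 4. Conclusion

By (8) and (1),

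$$\{S,S\}(u,v)=\varrho_S(u)Sv-\varrho_S(v)Su-S[u,v]_S=2F(S)(u,v).\tag{9}$$

Thus $[\![S,S]\!]=-2F(S)$, which completes (a).

Let $F(T)=0$. By the Jacobi identity, $d_T$ is a derivation and $2d_T^2=[\![\,[\![T,T]\!],\cdot\,]\!]=0$. Moreover,

$$d_T\tau+\tfrac12[\![\tau,\tau]\!]=\tfrac12[\![T+\tau,T+\tau]\!]=-F(T+\tau).$$

This proves (b).

The equation $F(T)=0$ says that the graph $G=\{(Tu,u):u\in V\}$ is a subalgebra of $\mathfrak g\ltimes V$. Under $G\cong V$, its bracket is $[\,,]_T$. The map $\pi(x,u)=x-Tu$ identifies the $G$-module $(\mathfrak g\ltimes V)/G$ with $\mathfrak g$, and

$$\pi\big[(Tu,u),(y,0)\big]=\pi\big([Tu,y],-yu\big)=\varrho_T(u)y.$$

So $[\,,]_T$ is a Lie bracket and $\varrho_T$ is a representation. Finally, (5) and (8) give $\delta=(-1)^kd_T$ on $C^k$. This proves (c). ∎

## 4. Proof of (d)–(g)

We use three identities, valid for arbitrary $S,S',\tau$ in $C^1$ or in $C^1[[t]]$:

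$$F(S+\tau)=F(S)+\delta_S\tau+F(\tau),\tag{10}$$

$$\delta_SF(S)=0,\tag{11}$$

$$\phi\big(F(S')(u,v)\big)=F(S)(\psi u,\psi v)\quad\text{whenever (3) holds}.\tag{12}$$

By (8) and (9), identity (10) is the expansion of $\frac12\{S+\tau,S+\tau\}$, and (11) is the Jacobi identity $\{S,\{S,S\}\}=0$. Identity (12) follows from the definition of $F$, because (3) gives $\phi[S'u,S'v]=[S\psi u,S\psi v]$ and $\psi[u,v]_{S'}=[\psi u,\psi v]_S$.

Note also that $\delta x=T\rho(x)-\operatorname{ad}_xT$ for $x\in\mathfrak g$.

**(d)** By (10), $F(T+t\tau)=t\,\delta\tau+t^2F(\tau)$. Likewise, the coefficient of $t$ in $F(T_t)$ is $\delta\tau_1$. For an equivalence from $T'_t$ to $T_t$, the coefficient of $t$ in $\phi T'_t=T_t\psi$ gives $\tau_1'-\tau_1=\delta x$.

**(e)** For $\phi=1+t\operatorname{ad}_x$, $\psi=1+t\rho(x)$ and any $\tau\in C^1$, we have

$$
\begin{aligned}
[\phi y,\phi z]-\phi[y,z]&=t^2\big[[x,y],[x,z]\big],\\
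(\phi y)(\psi u)-\psi(yu)&=t^2\rho([x,y])\rho(x)u,\\
\phi\,(T+t\tau)-T\psi&=t(\tau-\delta x)+t^2\operatorname{ad}_x\circ\,\tau .
\end{aligned}
$$

So $(\phi,\psi)$ is a morphism from $T+t\tau$ to $T$ exactly when $\tau=\delta x$ and $x$ is a Nijenhuis element. In that case (12) gives $\phi\circ F(T+t\tau)=0$. Since $\phi$ is invertible over $\mathbf K[[t]]$, we get $F(T+t\tau)=0$, so $T+t\tau$ is indeed a deformation.

**(f)** Let $T_t$ be a deformation of order $n$. The coefficient of $t^{n+1}$ in (11), with $S=T_t$, gives $\delta\,\mathrm{Ob}=0$. By (10),

$$F(T_t+t^{n+1}\tau)\equiv t^{n+1}(\mathrm{Ob}+\delta\tau)\pmod{t^{n+2}}.$$

So $T_t$ is extendable exactly when $\mathrm{Ob}$ is a coboundary. If $H^2=0$ and $\delta\tau_1=0$, start from $T+t\tau_1$ and extend one order at a time.

**(g)** Suppose that a formal deformation satisfies $T_t\equiv T+t^k\tau \bmod t^{k+1}$, with $k\ge1$. By (10), $\delta\tau=0$, so $\tau=\delta x$ for some $x$. Put

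$$\phi=\exp(t^k\operatorname{ad}_x),\qquad \psi=\exp(t^k\rho(x)).$$

This pair is the exponential of a derivation of $(\mathfrak g\ltimes V)[[t]]$, so it satisfies the first two conditions in (3). By (12), $\phi T_t\psi^{-1}$ is a formal deformation, and $(\phi,\psi)$ is an equivalence from $T_t$ to it. Moreover,

$$\phi T_t\psi^{-1}\equiv T+t^k(\tau-\delta x)=T\pmod{t^{k+1}}.$$

Repeat this for $k=1,2,\dots$. The $k$-th pair is the identity modulo $t^k$, so the composites converge $t$-adically to an equivalence from $T_t$ to $T$. ∎

## 5. The two comparison maps

The theorem is now proved. We add short proofs of the two comparisons in [TBGS], for finite-dimensional $\mathfrak g$ and $V$.

### Pre-Lie algebras ([TBGS, Proposition 2.8 and Theorem 3.6])

Identify the pre-Lie cochains $\operatorname{Hom}(\wedge^kV\otimes V,V)$ with $A^k\otimes\mathfrak{gl}(V)$. Their bracket is defined in [TBGS] as the graded commutator of

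$$\alpha\circ\beta=\alpha\triangleleft\beta+(-1)^{|\alpha||\beta|}\alpha\beta,$$

where $\alpha\beta$ is the product in $A\otimes\operatorname{End}(V)$. This commutator is exactly (2) for $\mathfrak{gl}(V)$ acting on $V$.

The comparison map is $\Phi=1\otimes\rho$. It preserves (4), because $\rho$ is a Lie homomorphism and $x$ acts on $A$ as $\rho(x)$ does. So $\Phi$ is a homomorphism of graded Lie algebras.

By (8), $\Phi\delta_T=\delta_{\rho T}\Phi$. In terms of the pre-Lie product $u\cdot w=(Tu)w$,

$$\big(\varrho_{\rho T}(u)X\big)w=u\cdot Xw-X(u\cdot w)+(Xu)\cdot w .$$

Substituting this in (1) gives the defining formula of the pre-Lie coboundary with regular coefficients. Hence $\Phi$ is a cochain map.

### $r$-matrices ([TBGS, Propositions 7.2, 7.5 and Theorem 7.8])

Let $V=\mathfrak g^*$ be the coadjoint representation, so that $A=\wedge\mathfrak g$. The Schouten bracket on $A$ extends the bracket of $\mathfrak g$ and is graded skew-symmetric for the shifted degree $|a|-1$. Each $[a,\cdot\,]$ is a derivation of that degree. The comparison map is

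$$\Psi(x_0\cdots x_k)=\sum_i(-1)^{k-i}x_0\cdots\widehat{x_i}\cdots x_k\otimes x_i,$$

and it satisfies $\Psi(bc)=b\,\Psi c+(-1)^{|b||c|}c\,\Psi b$. We claim that, for $a,b$ of positive degree,

$$\partial_{\Psi a}=[a,\cdot\,],\qquad \Psi[a,b]=\{\Psi a,\Psi b\}.\tag{13}$$

In the first equation, both sides are derivations of degree $k=|a|-1$ that send each $y\in\mathfrak g$ to $-y(a)$. So they agree.

For the second, let $E(a,b)=\Psi[a,b]-\{\Psi a,\Psi b\}$. Expand $E(a,bc)$ using the product rules, (6) and the first equation. The terms $[a,b]\,\Psi c$ and $(-1)^{|b||c|}[a,c]\,\Psi b$ cancel, leaving

$$E(a,bc)=(-1)^{k|b|}\,b\,E(a,c)+(-1)^{(k+|b|)|c|}\,c\,E(a,b).$$

Also $E(a,b)=\pm E(b,a)$, and $E$ vanishes on $\mathfrak g\times\mathfrak g$. Induction on degree gives $E=0$.

Now let $r\in\wedge^2\mathfrak g$ satisfy $[r,r]=0$. By (9) and (13), $T=\Psi r$ is an $\mathcal O$-operator and $[r,\cdot\,]=\partial_T$. The computation of $\partial_S$ in Step 3 shows that $\partial_T$ is the Chevalley–Eilenberg differential of $(\mathfrak g^*,[\,,]_T)$ with trivial coefficients. Finally, (8) and (13) give $\Psi[r,b]=\delta_T\Psi b$, so $\Psi$ is a cochain map.
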